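\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\vA{\boldsymbol A}
\newcommand\vB{\boldsymbol B}
\newcommand\vR{\boldsymbol R}
\newcommand\vm{\boldsymbol m}
\newcommand\vy{\boldsymbol y}
\newcommand\FF{\mathbb F}
\newcommand\Erw{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\eul{\mathrm e}
\newcommand\Po{\mathrm{Po}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the satisfiability threshold for random linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random system of linear equations over $\FF_q$ in $n$ variables, with exactly $k\geq3$ variables in each equation.
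Its satisfiability threshold was determined by Ayre, Coja-Oghlan, Gao and M\"uller; the case $q=2$ is random $k$-XORSAT.
Their proof, like the simplified one of Coja-Oghlan, Kang, Krieg and Rolvien, ends in a second moment computation for the number of solutions.
We give a short self-contained proof that never counts solutions.
An elementary inequality for the effect of adding one variable shows that below the threshold the left kernel of the matrix has expected dimension $O(\sqrt n)$.
The symmetry of the rows and a union bound then show that it is trivial with high probability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A random constraint satisfaction problem typically passes abruptly from satisfiable to unsatisfiable as the number of constraints per variable grows.
Sparse linear equations are a basic example in which the critical density is known exactly.
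Over $\FF_2$ it was found by Dubois and Mandler~\cite{DM} for three variables per equation, and by Dietzfelbinger et al.~\cite{DGMMPR} and Pittel and Sorkin~\cite{PS} in general.
Ayre, Coja-Oghlan, Gao and M\"uller~\cite{ACGM} proved that the same value applies to every finite field.

The hard part is to show that below the threshold the rows of the matrix are \emph{exactly} independent, rather than independent up to $o(n)$ exceptions.
The proofs known to us achieve this by a moment computation, which is only tight after pruning, conditioning or truncation.
We show that no such computation is needed.
Approximate independence at one density implies exact independence at every smaller density, and approximate independence follows from a few lines of linear algebra and a telescoping sum.

\subsection{Results}
Fix $k\geq3$, a prime power $q$, and a probability distribution $P$ on $(\FF_q\setminus\{0\})^k$ that is invariant under permuting the $k$ coordinates.
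A \emph{random row} of length $n\geq k$ is a vector in $\FF_q^n$ whose support is a uniformly random set of $k$ positions and whose non-zero entries, read from left to right, form an independent sample from $P$.
For $d>0$ let $\vA=\vA_{n,d}$ consist of $\vm\sim\Po(dn/k)$ independent random rows.
Given $\vA$, let $\vy\in\FF_q^{\vm}$ be uniformly distributed.
Put
\begin{align}
\rho_{k,d}&=\sup\left\{x\in[0,1]:x=1-\exp(-dx^{k-1})\right\},\label{eq_rho}\\
d_k&=\inf\left\{d>0:\rho_{k,d}-d\rho_{k,d}^{k-1}+(1-1/k)d\rho_{k,d}^k<0\right\}.\label{eq_dk}
\end{align}
We give a new proof of the main theorem of~\cite{ACGM}.

\begin{theorem}[{\cite[Theorem~1.1]{ACGM}}]\label{Thm_SAT}
For all $k,q,P$ as above,
\[
\lim_{n\to\infty}\pr\left[\exists x\in\FF_q^n:\vA x=\vy\right]=\begin{cases}1&\text{if }d<d_k,\\0&\text{if }d>d_k.\end{cases}
\]
Moreover, if $d<d_k$, then $\lim_{n\to\infty}\pr[\rk(\vA)=\vm]=1$.
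\end{theorem}

The rank formula above the threshold~\cite[Corollary~1.2]{ACGM} comes at no extra cost.

\begin{corollary}\label{Cor_rank}
If $d>d_k$, then $\rk(\vA)/n\to d/k+\rho_{k,d}-d\rho_{k,d}^{k-1}+(1-1/k)d\rho_{k,d}^k$ in probability.
\end{corollary}

Beyond linear algebra and basic properties of the Poisson distribution, the proofs use only the inequalities of Markov, Chebyshev and Efron--Stein.

\subsection{Related work}
The proofs in~\cite{DGMMPR,DM,PS}, and the extension to $q=3,4$ by Goerdt and Falke~\cite{GF}, compute moments on the $2$-core of the underlying hypergraph.
The proof in~\cite{ACGM} first bounds the nullity by the Aizenman--Sims--Starr scheme~\cite{ASS}, using an approximate factorisation of the uniform distribution on the kernel.
It then deduces that the overlap of two solutions concentrates, and evaluates a truncated second moment by the Laplace method.
Unsatisfiability for $d>d_k$ is derived from the known size of the $2$-core.

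The simplest earlier proof that we know is due to Coja-Oghlan, Kang, Krieg and Rolvien~\cite{CKKR}.
It combines a pinning lemma from~\cite{CEGHR}, an analysis of the statistics of Warning Propagation messages, a first moment bound over approximate fixed points of these messages, and a second moment over balanced vectors.
It also allows coefficients that are prescribed separately for each row, which we do not consider.
For general degree distributions, the asymptotic rank is determined in~\cite{CEGHR} and a condition for full rank is given in~\cite{CGHLMR}.
See~\cite{CFP,CR} for the binary rank above the threshold and~\cite{GM} for equations over finite rings.

The present proof borrows several ideas.
The comparison of $n$ with $n+1$ variables after pinning a random number of them to zero is from~\cite{ACGM}, as is the function $\psi_d$ below, up to an additive constant.
Pinning goes back to Montanari~\cite{Mon08}, and its analysis through the growth of the set of frozen variables appears in~\cite{ACGM,CEGHR}.
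Section~\ref{Sec_lower} is a direct instance of the interpolation method~\cite{FL,Mon05}, which~\cite{CKKR} also uses for the unsatisfiable regime.
Removing $o(n)$ exceptions by ruling out small obstructions is a familiar pattern; Lelarge~\cite{Lel} follows it for hypergraph orientations.
Lemma~\ref{Lemma_few} is a finite-difference relative of the area theorem for erasure codes~\cite{MMU}.

The simplification comes from two steps.
First, the deterministic inequality of Lemma~\ref{Lemma_column}, whose error term telescopes, replaces all arguments about the distribution of kernel vectors.
Second, Proposition~\ref{Prop_exact} passes from approximate to exact independence directly.
Together they dispense with overlaps, message passing, the $2$-core and the moments of the number of solutions.

\subsection{Preliminaries and notation}
We write $[n]=\{1,\ldots,n\}$ and $x_+=\max\{x,0\}$, and $e_j$ is the $j$th unit row vector.
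Asymptotics refer to $n\to\infty$, with implied constants that do not depend on $n$, and `w.h.p.' means with probability $1-o(1)$.

The \emph{defect} of a matrix $A$ with $m$ rows is $\dfc(A)=m-\rk(A)$, the dimension of its left kernel.
Appending a row raises the defect by one if that row lies in the row space, and leaves it unchanged otherwise.

Column $j$ is \emph{frozen} in $A$ if $e_j$ lies in the row space of $A$.
Let $F(A)$ be the set of frozen columns; it can only grow when rows are appended.
Every vector supported on $F(A)$ lies in the row space.
Hence, if $A$ has $n$ columns and $|F(A)|=\alpha n$, then
\begin{equation}\label{eq_row}
\pr\left[\text{a random row lies in the row space of }A\right]\geq\binom{\alpha n}{k}\Big/\binom nk\geq\alpha^k-\frac{k^2}n.
\end{equation}
The last step holds because $k$ independent uniform samples from $[n]$ are distinct except with probability at most $k^2/n$.
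For a set $J$ of columns, let $A[J]$ be $A$ with the rows $e_j$, $j\in J$, appended.
We say that these columns are \emph{pinned}, and abbreviate $A[\{1,\ldots,t\}]$ to $A[t]$.

If $N\sim\Po(\lambda)$ and $g$ grows at most linearly, then
\begin{equation}\label{eq_Po}
\Erw[Ng(N-1)]=\lambda\Erw[g(N)],\qquad\frac{\partial}{\partial\lambda}\Erw[g(N)]=\Erw[g(N+1)-g(N)].
\end{equation}
Finally, the function
\[
\eta(\lambda)=\Erw[(N-1)_+]=\lambda-1+\eul^{-\lambda}\qquad(\lambda\geq0)
\]
is increasing and convex, with $\eta(0)=0$.

\section{The proof strategy}

\subsection{From the defect to satisfiability}
The image of $\vA$ has codimension $\dfc(\vA)$ in $\FF_q^{\vm}$, so
\begin{equation}\label{eq_sat}
\pr\left[\exists x\in\FF_q^n:\vA x=\vy\mid\vA\right]=q^{-\dfc(\vA)}.
\end{equation}
This is the only place where $q$ enters.
The defect is governed by
\[
\psi_d(\alpha)=\eta(d\alpha^{k-1})-(1-1/k)d\alpha^k,\qquad\Psi(d)=\max_{\alpha\in[0,1]}\psi_d(\alpha).
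\]
To see where $\psi_d$ comes from, suppose that an $\alpha$ fraction of the columns is frozen, and add one variable.
It brings $\Po(d)$ new rows, about $\Po(d\alpha^{k-1})$ of which have all their other columns frozen.
The first of these freezes the new variable, and each further one raises the defect.
This accounts for $\eta(d\alpha^{k-1})$.
To keep the density fixed we must also remove $d(1-1/k)$ rows on average, and each removal lowers the defect with probability about $\alpha^k$.

The following lemma, proved in Section~\ref{Sec_calculus}, connects $\Psi$ with the threshold.

\begin{lemma}\label{Lemma_calculus}
If $d<d_k$, then $\Psi(d)=0$.
If $d>d_k$, then $\Psi(d)=\psi_d(\rho_{k,d})>0$.
\end{lemma}

In Section~\ref{Sec_upper} we turn the above sketch into an upper bound.

\begin{proposition}\label{Prop_upper}
For every $d>0$ we have $\Erw[\dfc(\vA)]\leq\Psi(d)n+O(\sqrt n)$.
\end{proposition}

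In Section~\ref{Sec_exact} we show that a sublinear defect disappears when the density is lowered.

\begin{proposition}\label{Prop_exact}
If $0<d<D$ and $\Erw[\dfc(\vA_{n,D})]=o(n)$, then $\dfc(\vA_{n,d})=0$ w.h.p.
\end{proposition}

For the unsatisfiable regime we need the matching lower bound, proved in Section~\ref{Sec_lower}.

\begin{proposition}\label{Prop_lower}
For every $d>0$ we have $\Erw[\dfc(\vA)]\geq\Psi(d)n-dk$ and $\Var[\dfc(\vA)]\leq2dn/k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_SAT}]
If $d<d_k$, pick $D\in(d,d_k)$.
Lemma~\ref{Lemma_calculus} and Proposition~\ref{Prop_upper} give $\Erw[\dfc(\vA_{n,D})]=O(\sqrt n)$.
By Proposition~\ref{Prop_exact}, w.h.p.\ $\rk(\vA)=\vm$, and then the system is solvable.
If $d>d_k$, then $\Psi(d)>0$, and Proposition~\ref{Prop_lower} and Chebyshev's inequality give $\dfc(\vA)\geq\Psi(d)n/2$ w.h.p.
By~\eqref{eq_sat}, w.h.p.\ there is no solution.
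\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_rank}]
Propositions~\ref{Prop_upper} and~\ref{Prop_lower} and Chebyshev's inequality give $\dfc(\vA)/n\to\Psi(d)$ in probability.
Also $\vm/n\to d/k$ in probability.
Now use Lemma~\ref{Lemma_calculus} and~\eqref{eq_psirho} below.
\end{proof}

\subsection{Proof of Lemma~\ref{Lemma_calculus}}\label{Sec_calculus}
Write $\rho=\rho_{k,d}$.
For $0<\alpha<1$ the derivative
\[
\psi_d'(\alpha)=d(k-1)\alpha^{k-2}\left(1-\alpha-\exp(-d\alpha^{k-1})\right)
\]
has the same sign as $d-h(\alpha)$, where
\[
h(\alpha)=-\frac{\ln(1-\alpha)}{\alpha^{k-1}}=\sum_{i\geq1}\frac{\alpha^{i+1-k}}i.
\]
Every integer power of $\alpha$ is convex on $(0,1)$, so $h$ is convex.
As $k\geq3$, it tends to infinity at both ends of $(0,1)$.
Hence $\{h\leq d\}$ is either empty or a compact interval.
In the latter case its right endpoint is the largest solution of $h(\alpha)=d$, which is $\rho$ by~\eqref{eq_rho}.
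The function $\psi_d$ is non-decreasing on this interval and decreasing elsewhere.
Since $\psi_d(0)=0$, we obtain $\Psi(d)=\max\{0,\psi_d(\rho)\}$.
Further, $\exp(-d\rho^{k-1})=1-\rho$ gives
\begin{equation}\label{eq_psirho}
\psi_d(\rho)=-\left(\rho-d\rho^{k-1}+(1-1/k)d\rho^k\right).
\end{equation}
Thus~\eqref{eq_dk} reads $d_k=\inf\{d>0:\Psi(d)>0\}$, and $\Psi(d)=0$ for $d<d_k$.
If $d>d_k$, then $\psi_{d'}(\alpha)>0$ for some $d'<d$ and some $\alpha$.
The map $d\mapsto\psi_d(\alpha)$ is convex and vanishes at $0$, so $\psi_d(\alpha)\geq(d/d')\psi_{d'}(\alpha)>0$.
\qed

\section{Proof of Proposition~\ref{Prop_upper}}\label{Sec_upper}

\subsection{Adding a variable}
Let $B$ be any matrix.
Obtain $B^+$ by adding a zero column and then some new rows, each with a non-zero entry in the new column.
Enumerate the other non-zero entries of the new rows as $1,\ldots,L$, and let $j_\ell$ be the column of entry $\ell$.
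The $j_\ell$ need not be distinct.
Put $J_\ell=\{j_i:i\neq\ell\}$, and let
\begin{itemize}
\item $X$ be the number of new rows all of whose entries $\ell$ satisfy $j_\ell\in F(B)$;
\item $Y$ be the number of $\ell\in[L]$ with $j_\ell\in F(B[J_\ell])\setminus F(B)$.
\end{itemize}

\begin{lemma}\label{Lemma_column}
We have $\dfc(B^+)-\dfc(B)\leq(X-1)_++Y$.
\end{lemma}
\begin{proof}
Call a new row \emph{free} if it has an entry $\ell$ with $j_\ell\notin F(B[J_\ell])$.
A free row is not a linear combination of the other rows of $B^+$.
Otherwise, dropping the new column would express $e_{j_\ell}$ as a combination of rows of $B$ and vectors supported on $J_\ell$, whence $j_\ell\in F(B[J_\ell])$.

A new row that is not free is counted by $X$ or has an entry counted by $Y$, so there are at most $X+Y$ such rows.
Append these first.
The first of them does not raise the defect, because all earlier rows vanish in the new column.
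Each of the others raises it by at most one.
Then append the free rows, which do not raise it at all.
The total increase is at most $(X+Y-1)_+\leq(X-1)_++Y$.
\end{proof}

\subsection{Comparing $n$ and $n+1$}
Fix $d$ and write $\vA_n=\vA_{n,d}$.
The error term $Y$ counts columns that freeze when a few others are pinned.
To make it small we pin the first $t$ columns beforehand and average over $t$.

\begin{lemma}\label{Lemma_step}
There is $C=C(d,k)$ such that for all integers $n\geq T\geq k$,
\[
\frac1T\sum_{t=1}^T\Big(\Erw[\dfc(\vA_{n+1}[t])]-\Erw[\dfc(\vA_n[t])]\Big)\leq\Psi(d)+\frac CT.
\]
\end{lemma}
\begin{proof}
Let $\vB$ consist of $\Po(d(n+1-k)/k)$ independent random rows of length $n$, and let $\alpha_t=|F(\vB[t])|/n$.
We build both matrices from $\vB$, ignoring the order of the rows.

To obtain $\vA_n$, append $\Po(d(1-1/k))$ further random rows.
By~\eqref{eq_row},
\begin{equation}\label{eq_minus}
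\Erw[\dfc(\vA_n[t])]-\Erw[\dfc(\vB[t])]\geq(1-1/k)d\,\Erw[\alpha_t^k]-dk^2/n.
\end{equation}

A random row of length $n+1$ meets the last column with probability $k/(n+1)$.
So by Poisson thinning we obtain $\vA_{n+1}$ from $\vB$ by adding a zero column and $\gamma\sim\Po(d)$ independent new rows, each supported on the new column and on $k-1$ uniformly random old columns.
Enumerate the $L=(k-1)\gamma$ entries in old columns row by row, in uniformly random order within each row.
Apply Lemma~\ref{Lemma_column} with $B=\vB[t]$, and call the two counts $X_t$ and $Y_t$.
Given $\vB$, the variable $X_t$ is Poisson with mean $d\binom{\alpha_tn}{k-1}/\binom n{k-1}\leq d\alpha_t^{k-1}$.
Hence
\begin{equation}\label{eq_plus}
\Erw[\dfc(\vA_{n+1}[t])]-\Erw[\dfc(\vB[t])]\leq\Erw[\eta(d\alpha_t^{k-1})]+\Erw[Y_t].
\end{equation}
Subtracting~\eqref{eq_minus} from~\eqref{eq_plus} and using $\psi_d(\alpha_t)\leq\Psi(d)$ and $n\geq T$, we find
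\begin{equation}\label{eq_diff}
\Erw[\dfc(\vA_{n+1}[t])]-\Erw[\dfc(\vA_n[t])]\leq\Psi(d)+\Erw[Y_t]+dk^2/T.
\end{equation}

It remains to bound $\sum_t\Erw[Y_t]$.
Let $f(s)=\Erw|F(\vB[s])|$ for $s\leq n$ and $f(s)=n$ for $s>n$.
Then $f$ is non-decreasing with values in $[0,n]$.
By the symmetry of $P$, the law of $\vB$ is invariant under column permutations, so $\Erw|F(\vB[J])|=f(|J|)$ for every fixed $J\subseteq[n]$.
Condition on $\gamma$, fix $\ell\in[L]$, and condition further on $(j_i)_{i\neq\ell}$.
Then $j_\ell$ is independent of $\vB$ and uniform on a set of $n-k+2\geq n/k$ columns.
Since $F(\vB[t])\subseteq F(\vB[[t]\cup J_\ell])$, the conditional probability that $Y_t$ counts $\ell$ is at most
\[
\frac kn\Big(f(|[t]\cup J_\ell|)-f(t)\Big)\leq\frac kn\big(f(t+L)-f(t)\big).
\]
Summing over $\ell$ and $t$ gives a telescoping sum:
\[
\sum_{t=1}^T\Erw[Y_t\mid\gamma]\leq\frac{kL}n\sum_{t=1}^T\big(f(t+L)-f(t)\big)=\frac{kL}n\sum_{i=1}^L\big(f(T+i)-f(i)\big)\leq kL^2.
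\]
As $\Erw[L^2]\leq k^2(d^2+d)$, averaging~\eqref{eq_diff} over $t$ proves the lemma with $C=k^3(d^2+d)+dk^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_upper}]
Let $T=\lceil\sqrt n\rceil$, with $n$ so large that $T\geq k$.
The $t$ unit rows of $\vA_T[t]$ are linearly independent, so $\Erw[\dfc(\vA_T[t])]\leq dT/k$.
Add up Lemma~\ref{Lemma_step} for the sizes $T,T+1,\ldots,n-1$.
Since appending rows cannot lower the defect and $\Psi(d)\geq0$,
\[
\Erw[\dfc(\vA_n)]\leq\frac1T\sum_{t=1}^T\Erw[\dfc(\vA_n[t])]\leq\frac{dT}k+n\left(\Psi(d)+\frac CT\right)=\Psi(d)n+O(\sqrt n).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{Prop_exact}}\label{Sec_exact}

Call a row of $\vA=\vA_{n,d}$ \emph{redundant} if it lies in the span of the other rows, and let $\vR\subseteq[\vm]$ index the redundant rows.
Then $\dfc(\vA)=0$ if and only if $\vR=\emptyset$.
We show that $\vR$ is small, and that it is unlikely to be small without being empty.

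\begin{lemma}\label{Lemma_few}
For $D>d$ we have $\Erw|\vR|\leq\frac d{D-d}\,\Erw[\dfc(\vA_{n,D})]$.
\end{lemma}
\begin{proof}
Let $p_m$ be the probability that a random row lies in the span of $m$ further independent random rows, and let $p=\Erw[p_{\vm}]$.
By the symmetry of the rows and~\eqref{eq_Po},
\[
\Erw|\vR|=\Erw[\vm\,p_{\vm-1}]=dnp/k.
\]
On the other hand, we obtain $\vA_{n,D}$ by appending $\Po((D-d)n/k)$ random rows to $\vA$.
Each of them lies in the row space of $\vA$ with probability $p$, and in that case it raises the defect.
Hence $\Erw[\dfc(\vA_{n,D})]\geq(D-d)np/k$.
\end{proof}

\begin{lemma}\label{Lemma_small}
There is $\delta=\delta(d,k)>0$ such that $\pr[0<|\vR|\leq\delta n]=O(n^{-1/2})$.
\end{lemma}
\begin{proof}
A redundant row takes part in a linear dependency, and all rows of that dependency are redundant.
So every column that meets a redundant row meets at least two of them.
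If $|\vR|=s$ with $1\leq s\leq n/k$, then some $s$ rows are therefore supported within a set of $u=\lfloor ks/2\rfloor$ columns.
We have $\Erw\binom{\vm}s=(dn/k)^s/s!$, and a random row is supported within $u$ given columns with probability at most $(u/n)^k$.
The union bound yields
\[
\pr[|\vR|=s]\leq\frac{(dn/k)^s}{s!}\binom nu\left(\frac un\right)^{ks}
\leq\left(\frac{\eul dn}{ks}\right)^s\eul^u\left(\frac un\right)^{ks-u}
\leq\left(\frac{\eul dn}{ks}\right)^s\left(\frac{\eul ks}{2n}\right)^{ks/2}
\leq\left(c\sqrt{s/n}\right)^s,
\]
where $c=(\eul d/k)(\eul k/2)^{k/2}$ and the last step uses $k\geq3$.
Take $\delta=\min\{1/k,1/(2c)^2\}$.
For $s\leq\delta n$ the bound is at most $c\,2^{1-s}\sqrt{s/n}$, and these terms sum to $O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_exact}]
Lemma~\ref{Lemma_few} gives $\Erw|\vR|=o(n)$.
By Markov's inequality and Lemma~\ref{Lemma_small},
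\[
\pr[\vR\neq\emptyset]\leq\frac{\Erw|\vR|}{\delta n}+O(n^{-1/2})=o(1).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{Prop_lower}}\label{Sec_lower}

Choose $\alpha\in[0,1]$ with $\psi_d(\alpha)=\Psi(d)$ and put $\lambda=d\alpha^{k-1}$.
For $s\in[0,1]$ let $\vA(s)$ consist of $\Po(sdn/k)$ random rows and $\Po((1-s)\lambda n)$ unit rows $e_j$ with uniform $j\in[n]$, all independent.
Let $g(s)=\Erw[\dfc(\vA(s))]$, so that $g(1)=\Erw[\dfc(\vA)]$.
The matrix $\vA(0)$ contains $\Po(\lambda)$ copies of each $e_j$, so $g(0)=\eta(\lambda)n$.

Let $\beta=|F(\vA(s))|/n$.
Given $\vA(s)$, one more unit row raises the defect with probability exactly $\beta$.
By~\eqref{eq_row}, one more random row does so with probability at least $\beta^k-k^2/n$.
Thus~\eqref{eq_Po} gives
\[
g'(s)\geq\frac{dn}k\,\Erw\left[\beta^k-k\alpha^{k-1}\beta\right]-dk\geq-(1-1/k)d\alpha^kn-dk,
\]
because $\beta^k\geq\alpha^k+k\alpha^{k-1}(\beta-\alpha)$ by convexity.
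Integrating over $[0,1]$ yields $g(1)\geq\psi_d(\alpha)n-dk$, the first assertion.

By the Efron--Stein inequality~\cite{ES}, a function of $m$ independent random variables that changes by at most one when a single argument is altered has variance at most $m/2$.
Replacing one row changes the defect by at most one, so $\Var[\dfc(\vA)\mid\vm]\leq\vm/2$.
Moreover, $\Erw[\dfc(\vA)\mid\vm]$ is a $1$-Lipschitz function of $\vm$, so its variance is at most $\Var[\vm]$.
Altogether $\Var[\dfc(\vA)]\leq\Erw[\vm]/2+\Var[\vm]\leq2dn/k$.
\qed

\end{document}
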